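\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill $\Box$\par\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\bf Thick Chains Can Lock in 4D, and Almost All Do}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polygonal chains of zero thickness cannot lock in four or more dimensions.
We show that this fails for every positive thickness. For each $d\ge4$ and
every sufficiently small $\delta>0$, there are locked open and closed chains
of thickness $\delta$ in $\R^d$. Their links have nearly unit length, and the
number of links does not depend on $\delta$. Locking is moreover typical: a
self-avoiding Gaussian random chain of small thickness is locked, except with
probability exponentially small in its length. We also show that two smooth
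closed ropes can be inseparable in $\R^4$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Summary}
A {\em chain\/} $(v_0,\ldots,v_n)$ in $\R^d$ consists of the {\em links\/}
$v_iv_{i+1}$, and is {\em closed\/} or {\em open\/} according as $v_n=v_0$ or
not. It is {\em $\delta$-thick\/} if it does not intersect itself and any two
nonadjacent links are at distance at least $\delta$. The links may then be
regarded as solid rods of diameter $\delta$, freely hinged at their ends. A
{\em motion\/} of a $\delta$-thick chain is a continuous deformation that
preserves the link lengths and keeps the chain $\delta$-thick. An open chain is
{\em locked\/} if no motion makes it straight, and a closed chain is locked if
no motion makes it a planar convex polygon.

For zero thickness, the dimensions in which chains can lock have long been
known. They cannot lock in the plane~\cite{CDR03}, and they can in
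3D~\cite{CJ98,B01}. Cocan and O'Rourke~\cite{CO01} proved that they cannot lock
in any dimension $d\ge4$, in agreement with the absence of knotted curves in
those dimensions. Thick chains behave in the same way in the
plane~\cite{CDR03,C10} and in 3D~\cite{DDLV09}. To our knowledge, no locked
thick chain was known for any $d\ge4$. We prove that such chains exist in all
these dimensions, however thin the rods.

\begin{theorem}\label{t:open}
For every $d\ge4$ there is an $n$ with the following property. For all
sufficiently small $\delta>0$, there is a locked $\delta$-thick open chain in
$\R^d$ with $n$ links, each of length $1+O(\delta)$. Throughout any motion,
every joint angle stays within one degree of a right angle.
\end{theorem}

\noindent The same construction handles closed chains:

\begin{theorem}\label{t:closed}
Theorem~\ref{t:open} also holds with ``closed'' in place of ``open.''
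\end{theorem}

These chains are carefully designed, but the phenomenon is not exceptional. A
{\em Gaussian chain\/} is an open chain whose steps $v_{i+1}-v_i$ are
independent standard Gaussian vectors.

\begin{theorem}\label{t:random}
For every $d\ge4$ and all sufficiently small $\delta>0$ there is a $c>0$ such
that, for all large $n$, a Gaussian chain of $n$ links in $\R^d$, conditioned
on being $\delta$-thick, is locked with probability at least $1-e^{-cn}$.
\end{theorem}

\noindent For $\delta=0$ this probability is zero. Finally, rigid links are not
needed if we allow two components:

\begin{theorem}\label{t:rope}
Take two concentric circles of radius $\sqrt2$ in orthogonal planes of $\R^4$.
Any deformation that preserves their lengths and keeps them at distance at
least $2$ moves the pair as a rigid body. Thus two closed ropes of unit radius
can be inseparable in $\R^4$.
\end{theorem}

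\noindent The new entry in the following table is in italics.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
Dimension & Zero thickness & Positive thickness\\ \hline\hline
$2$ & Cannot lock & Cannot lock\\ \hline
$3$ & Can lock & Can lock\\ \hline
$d\ge4$ & Cannot lock & {\em Can lock}\\ \hline
\end{tabular}
\end{center}

\subsection{Background}
We first explain why thickness matters, and what any example has to overcome.

\paragraph{Cages in 4D.}
The relative position of two nonparallel lines in $\R^4$ is a vector in the
plane normal to both. With zero thickness only the zero vector is forbidden,
and finitely many points cannot disconnect a plane. This is in essence the
reason for the theorem of~\cite{CO01}. Thickness enlarges each forbidden point
to a disk, and a few disks can form a cage. The difficulty is that the bars of
the cage are links too. They need cages of their own, and the regress has to
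close up after finitely many steps, with no help from topology.

\paragraph{One More Dimension Unlocks.}
Let $\sigma_i$ be the length of an open chain from $v_0$ to $v_i$. The motion
$$v_i(t)=(v_i\cos t,\ \sigma_i\sin t),\qquad 0\le t\le\pi/2,$$
straightens the chain in $\R^{d+1}$, and never decreases the distance between
two of its points. (This is a standard lifting; compare~\cite{BC02}.) So no
example from 3D survives in 4D, and an example in $\R^d$ must use all $d$
dimensions.

\paragraph{The Lengths Must Depend on the Thickness.}
Fix the link lengths of an open chain. Its configurations without
self-intersection form a semialgebraic set $S$, which is path-connected for
$d\ge4$ by~\cite{CO01}. Let $\theta$ be the least distance between nonadjacent
links. By Hardt's theorem~\cite{H80}, the continuous semialgebraic function
$\theta:S\to\R$ is a trivial fibration over some interval $(0,\delta_1)$. For
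$\delta<\delta_1$, the set $S$ therefore retracts onto $\{\theta\ge\delta\}$,
and no $\delta$-thick chain with these lengths is locked. In particular, the
lengths $1+O(\delta)$ in Theorem~\ref{t:open} cannot be replaced by $1$.

\paragraph{Related Methods.}
We deduce locking from the first-order rigidity of a degenerate configuration.
Connelly, Demaine and Rote~\cite{CDR02} introduced this strategy for planar
linkages. Theorem~\ref{t:random} is a pattern theorem in the style of
Kesten~\cite{K63}. It is an analog of the fact that long random polygons in 3D
are knotted~\cite{SW88,DPS94}. In 3D, ropes that can be separated topologically
but not physically were found by Coward and Hass~\cite{CH15} and, with
unknotted components, by Ayala and Hass~\cite{AH26}.

\paragraph{What Is Not Proved.}
Our $n$ is enormous, and we have not tried to reduce it. We do not decide
whether exactly equilateral chains of every small thickness can lock for
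$d\ge4$; their number of links would have to grow as $\delta\to0$. Nor do we
lock a single smooth closed rope. In 3D, doing so for an unknotted rope is the
open Gordian unknot problem~\cite{AB26}.

\section{Constructing the Chain}
Fix $d\ge4$, and let $e_1,\ldots,e_d$ be the standard basis. The chain will
follow a long walk on the edges of the unit cube, and all the contacts that
matter will occur close to the corners. In outline:

\begin{center}
\fbox{\begin{minipage}{0.88\linewidth}
{\bf Construction of $P_s$}\\
1: Build a {\em gadget\/} of clamps that grip one another, and of sockets that
are gripped by the clamps.\\
2: Put $M$ copies of it, scaled by $s$, at each corner of the cube.\\
3: Join the stems of the clamps cyclically along each edge.\\
4: Join the jaws to sockets, and use more sockets to form one chain.
\end{minipage}}
\end{center}

\noindent There are four large constants $k,M,\Lambda,\Lambda'$. They are
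chosen in that order and depend only on $d$. Only the scale $s$ will depend on
$\delta$.

\subsection{The Gadget}
\paragraph{Modes.}
A {\em label\/} is a function from the unordered pairs of distinct indices in
$\{1,\ldots,d\}$ to $\Z/k\Z$. Let $B$ be the number of labels. List labels
$\lambda_1,\ldots,\lambda_{2B}$ so that each occurs once in each half of the
list. The {\em grid\/} consists of the points $\Lambda y$ with
$y\in\{1,\ldots,2B\}^d$, where $\Lambda\ge4$. A {\em $j$-line\/} is a line
through a grid point parallel to $e_j$, and a {\em $jp$-plane\/} is a plane
through a grid point parallel to $e_j$ and $e_p$. Each $j$-line lies in $d-1$
such planes.

The {\em mode\/} of the $jp$-plane through $\Lambda y$ is
$$\sum_{m\ne j,p}\lambda_{y_m}(\{j,p\})\ \in\ \Z/k\Z .$$
Say $j<p$. If the mode is $0$, we call the $j$-lines of the plane {\em
passive\/} in it and the $p$-lines {\em active\/} in it. If the mode is $1$,
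the roles are reversed. A plane with any of the other $k-2$ modes is {\em
free}. The next lemma is what closes the regress.

\begin{lemma}\label{l:modes}
Fix a $jp$-plane, and prescribe a mode for each $m\ne j,p$. Among the $j$-lines
of this plane with $y_p\le B$, exactly $B/k^{d-2}$ have the prescribed modes in
their $jm$-planes. The same holds among those with $y_p>B$.
\end{lemma}
\begin{pf}
The mode of the $jm$-plane through such a line is $\lambda_{y_p}(\{j,m\})$ plus
a term that depends only on the fixed plane. So we are prescribing the values
of $\lambda_{y_p}$ on $d-2$ distinct pairs.
\end{pf}

\paragraph{Clamps.}
An {\em elbow\/} is the union of two rays that leave a common {\em apex\/} in
two different positive coordinate directions. On every $j$-line that is passive
in its $jl$-plane and active in all its other planes, we put a {\em clamp of
type $(j,l)$}. The modes of the $jl$-planes are equidistributed, so by
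Lemma~\ref{l:modes} there are
$$X=(2B/k)^{d-1}$$
clamps of each type, and $N=d(d-1)X$ in all. Number them $1,\ldots,N$ so that,
among clamps of type $(j,l)$, those with larger $y_l$ have smaller numbers.

Clamp number $r$, say $K$, consists of an {\em outer\/} elbow $K^-$ and an {\em
inner\/} elbow $K^+$. Their apexes have coordinates
$$K^-:\ x_j=-4r,\ \ x_l=\Lambda y_l-1,\qquad\quad
  K^+:\ x_j=-4r+2,\ \ x_l=\Lambda y_l+1,$$
and $x_m=\Lambda y_m$ for $m\ne j,l$. Each has a ray in direction $e_j$, its
{\em jaw}, and a ray in direction $e_l$, its {\em stem}. So the two jaws run
along opposite sides of the $j$-line, at distance $1$ from it. We also call $K$
an {\em $l$-clamp}.

The clamp {\em grips\/} a ray, and the elbow containing that ray, if the ray is
not parallel to $e_j$ and contains a point $x$ with $x-e_l$ on the outer jaw
and $x+e_l$ on the inner jaw.

\paragraph{Sockets.}
In a free $jp$-plane, consider the $j$-lines with $y_p\le B$ and the $p$-lines
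with $y_j\le B$ that are passive in all their other planes. There are
$B/k^{d-2}$ of each. Pair them off in increasing order of $y_p$ and $y_j$. At
the crossing of each pair put an elbow with directions $e_j,e_p$, called a {\em
socket of type $\{j,p\}$}. The sockets in one plane are nested, at mutual
distance at least $\Lambda$. There are $(k-2)X/2$ sockets of each type.

The clamps and sockets together form the {\em gadget}.

\begin{lemma}\label{l:grip}
The gadget has the following properties.
\begin{enumerate}
\item[(a)] A socket ray in direction $e_j$ is gripped by an $m$-clamp for every
$m\ne j$.
\item[(b)] Each jaw of a clamp of type $(j,l)$ is gripped by an $m$-clamp for
every $m\ne j,l$.
\item[(c)] Let $K$ have type $(j,l)$, and let $p\ne j,l$. There is another
clamp of type $(j,l)$, whose line lies in the same $jp$-plane as that of $K$,
such that the two grip a common ray.
\end{enumerate}
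\end{lemma}
\begin{pf}
(a) Let the socket have type $\{j,p\}$. Since $d\ge4$, there is an index
$q\notin\{j,p,m\}$. The line of the ray is passive in its $jq$-plane. By
Lemma~\ref{l:modes}, this plane contains the line of a clamp of type $(q,m)$
with $y_j>B$. That line crosses the ray, so the clamp grips it.

(b) The jaws lie in a $jl$-plane in which the $l$-lines are active. By
Lemma~\ref{l:modes}, one of these lines carries a clamp of type $(l,m)$, which
grips both jaws.

(c) The line of $K$ is active in its $jp$-plane. By Lemma~\ref{l:modes}, this
plane contains the line of a clamp of type $(p,j)$, and the lines of at least
two clamps of type $(j,l)$. All of the latter grip the jaws of the former.
\end{pf}

The {\em lateral position\/} of a ray in direction $e_i$ is the vector of its
$d-1$ coordinates other than $x_i$.

\begin{lemma}\label{l:apart}
Distinct elbows of the gadget are at distance at least $1$. The lateral
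positions of two distinct parallel rays differ by $\Lambda z+z'$, where $z$ and
$z'$ are integer vectors independent of $\Lambda$. If $z=0$, then $z'$ is
parallel to a coordinate axis and $|z'|\ge2$.
\end{lemma}
\begin{pf}
First consider jaws and socket rays, each of which is within distance $1$ of
its grid line. Two with the same line are the jaws of one clamp. Two with
disjoint lines are at least $\Lambda-2$ apart. Suppose their lines cross. If
the plane they span is free, both rays belong to the nested sockets of that
plane. Otherwise one line is passive in the plane, and its ray lies in the
plane. The other line is active, and its ray is a jaw at distance $1$ from the
plane.

Now take a stem of a clamp of type $(j,l)$. On it $x_j$ is a constant, at most
$-2$. Only clamps with jaw direction $e_j$ enter the half-space $x_j<0$, and
their stems have distinct even values of $x_j$. Their jaws are at least
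$\Lambda-1$ away from our stem, unless their lines lie in its $jl$-plane. In
that case they have type $(j,l)$ too, and the numbering makes their elbows
nested, at mutual distance at least $2$.

For the last claim, look at the coefficient of $\Lambda$ in a lateral position.
For a jaw or socket ray it has positive entries and determines the grid line.
For a stem it has exactly one zero entry, and determines the plane of the
clamp. So $z=0$ only for the two jaws of one clamp, or for two stems in one
plane.
\end{pf}

\subsection{Joining the Elbows}
\paragraph{Hubs.}
Let $R$ be the number of rays in the gadget, and let $M>4R$ be a prime. At each
corner $h\in\{0,1\}^d$ of the cube we use {\em local coordinates}, in which
$x\in\R^d$ stands for the point
$$h+s\sum_i(-1)^{h_i}x_ie_i .$$
The positive local axes point along the edges of the cube. For each $h$ and
each $c=1,\ldots,M$ choose a vector $\tau^h_c$ within $1/100$ of
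$(c,\ldots,c)$, so that the coordinates of all these vectors are algebraically
independent. The {\em hub\/} at $h$ consists of $M$ copies of the gadget in
local coordinates, copy $c$ being translated by $\Lambda'\tau^h_c$.

The vertices of the chain will be apexes of elbows, and we give a vertex the
same name as its elbow. Let $hh'$ be an edge of the cube in direction $e_i$. A
link along this edge joins an elbow at $h$ to an elbow at $h'$, and {\em
uses\/} the ray in local direction $e_i$ of each. No ray is used twice. Links
will be chosen subject to one rule:
\begin{equation}\label{e:rule}
\text{no two links join the same two copies of the gadget.}
\end{equation}

\paragraph{Stems.}
Take an edge $hh'$ in direction $e_l$. Index the $t=(d-1)X$ $l$-clamps of the
gadget by $u=0,\ldots,t-1$, and write $[u,c]$ for clamp $u$ of copy $c$. Join
$$[u,c]^-\text{ at }h\ \text{ to }\ [u,c+2u]^-\text{ at }h',\qquad
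  [u,c]^+\text{ at }h\ \text{ to }\ [u+1,c+2u+1]^+\text{ at }h',$$
reading the two entries modulo $t$ and modulo $M$. The shifts $0,\ldots,2t-1$
are distinct modulo $M$, so (\ref{e:rule}) holds.

Start at $[u,c]$ at $h$, cross to $h'$ by its inner link, and return by the
outer link of the clamp reached. This leads to $[u+1,c-1]$ if $u<t-1$, and to
$[0,c+2t-1]$ if $u=t-1$. So $t$ round trips increase $c$ by $t$, which is prime
to $M$. The round trips therefore visit all $\nu=tM$ of the $l$-clamps at $h$.
We can thus list the $l$-clamps at $h$ and at $h'$ as $K_\alpha$ and
$K'_\alpha$, with $\alpha\in\Z/\nu\Z$, so that the links are
\begin{equation}\label{e:cycle}
K_\alpha^-\,K_\alpha'^{\,-}\qquad\text{and}\qquad K_\alpha^+\,K_{\alpha+1}'^{\,+}.
\end{equation}
Informally, a clamp can now open only if another one closes.

\paragraph{Jaws and Sockets.}
A link between two stems, together with the two jaws at its ends, determines a
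walk of three steps on the cube. Call this walk a {\em staple}. There are
$2^dMN$ staples. The graph of the cube is connected and has degree at least
$3$, so any step can be continued to any other by a walk that never immediately
reverses a step. Using such connections of bounded length, string the staples
together into one nonreversing walk, with at least two further steps before and
after each staple. For a closed chain we make the walk closed. For an open
chain we run it from $(0,\ldots,0)$ to $(1,\ldots,1)$.

The walk has at most $LMX$ vertices, where $L$ depends only on $d$ and not on
$k$. Fix $k>4L+2$. Then the walk has fewer vertices than half the number of
sockets of any one type in any one hub.

It remains to place the vertices of the walk. The two middle vertices of each
staple are already placed at elbows of clamps. The two ends of an open walk are
placed exactly at their corners of the cube. We count each as an extra ``copy
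$0$'' consisting of a single ray, with $\tau^h_0=0$. Every other vertex needs
its own socket in the appropriate hub, with type given by its two incident
steps. Choose these one at a time. More than $M/2$ copies still contain an
unused socket of the required type. Each neighbor already placed lies in a copy
that meets at most $R$ links, so (\ref{e:rule}) excludes at most $2R<M/2$
copies. Hence a choice is always available.

Discard the unused sockets, and call the resulting chain $P_s$. Its
combinatorics do not depend on $\Lambda$, $\Lambda'$ or $s$. Its links have
length $1+O(s)$, and its joint angles are $\pi/2+O(s)$.

\subsection{Thickness}
\begin{lemma}\label{l:thick}
If $\Lambda$ is large enough, and then $\Lambda'$ is large enough, $P_s$ is
$(s-O(s^2))$-thick. For small $s$, all its vertices except the ends of an open
chain lie in $[10s,1-10s]^d$.
\end{lemma}
\begin{pf}
The second claim is clear for large $\Lambda'$. For the first, take two
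nonadjacent links. If they follow disjoint edges of the cube, they are far
apart.

Suppose they follow different edges at a corner $h$. The rays they use at $h$
are at local distance at least $1$. Within one copy this is
Lemma~\ref{l:apart}. For different copies, some coordinate is constant on both
rays, and its two values differ by an amount that tends to infinity with
$\Lambda'$. The rays are perpendicular and the links deviate from them by an
angle $O(s)$, so the links are at local distance at least $1-O(s)$.

Suppose they follow the same edge $hh'$. Let $\Delta$ and $\Delta'$ be the
differences of the lateral positions of their rays, at $h$ and at $h'$. Along
the edge, the lateral difference of the links moves linearly from $\Delta$ to
$\Delta'$, up to an error $O(s)$. So it is enough to show that the segment
$\Delta\Delta'$ misses the unit ball.

If the links use different copies at both ends, then $\Delta/\Lambda'$ and
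$\Delta'/\Lambda'$ converge, as $\Lambda'\to\infty$, to linearly independent
vectors. The claim follows.

Otherwise, by (\ref{e:rule}), they use the same copy at just one end, say at
$h$. Then $\Delta=\Lambda z+z'$ as in Lemma~\ref{l:apart}. Also
$\Delta'/\Lambda'$ tends to the lateral part $w$ of some
$\tau_c^{h'}-\tau_{c'}^{h'}$ with $c\ne c'$. The distance from the origin to
the line $\Delta\Delta'$ therefore tends to the distance from $\Delta$ to
$\R w$. If $z\ne0$, this exceeds $1$ for large $\Lambda$, because $w$ is not
parallel to an integer vector. If $z=0$, it exceeds $1$ because $|z'|\ge2$ and
the nearly diagonal vector $w$ makes an angle of more than $30^\circ$ with
every coordinate axis.
\end{pf}

\noindent We fix $\Lambda$ and $\Lambda'$ as in this lemma, with
\begin{equation}\label{e:Lambda}
\Lambda\ \ge\ 2(12\nu+4N).
\end{equation}

\section{The Chain Is Locked}
The {\em core\/} of $P_s$ is the whole chain if it is closed, and the chain
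without its first and last links if it is open. This section concerns only the
core. We measure how far a configuration has moved by a number $\varepsilon$,
and show that $\varepsilon$ is essentially bounded by its own square.

\subsection{Measuring Displacement}
Write $x(v)$ for the local coordinates of a vertex $v$ in $P_s$. In each hub
choose one elbow of a clamp as the {\em base\/} $b_h$. Now let $Q$ be another
placement of the vertices of the core, and let vertex names denote positions in
$Q$. At the hub $h$, let $f_i$ be the unit vector from $b_h$ toward the base of
the neighboring hub in direction $i$. Put
$$g_{im}=f_i\cdot f_m\qquad(i\ne m).$$
When the $f_i$ form a basis, define the {\em displacement\/} $\xi(v)$ of each
vertex of the hub by
\begin{equation}\label{e:xi}
v-b_h=s\sum_i\bigl(x_i(v)-x_i(b_h)+\xi_i(v)\bigr)f_i .
\end{equation}
Thus $\xi(b_h)=0$. Let $g$ be the maximum of $|g_{im}|$ over all hubs, and let
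$\varepsilon=\varepsilon(Q)$ be the maximum of $g$ and all the $|\xi_i(v)|$.
If these quantities are undefined, put $\varepsilon=\infty$.

\begin{lemma}\label{l:gap}
There is a constant $C$ with the following property, for all sufficiently small
$\eta,s>0$. Suppose that $Q$ is $(1-3\eta)s$-thick, that its link lengths are
within $2\eta s$ of those of $P_s$, and that $\varepsilon\le1/(2d)$. Then
$$\varepsilon\le C(\varepsilon^2+\eta+s).$$
\end{lemma}

\subsection{Proof of Lemma~\ref{l:gap}}
Write $a\lesssim b$ for $a\le b+O(\varepsilon^2+\eta+s)$, and $a\approx b$ if
both $a\lesssim b$ and $b\lesssim a$. The implied constants may depend on
everything fixed in the construction. By (\ref{e:xi}), each vertex is within
$O(s)$ of its base. So neighboring bases are at distance $1+O(s)$, and a link
that uses a ray in direction $e_i$ leaves its vertex in direction $f_i+O(s)$.

\paragraph{Step 1: Grips.}
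Suppose an $m$-clamp $K$ grips a ray of $v$ that is used by a link of the core.
We claim that
\begin{equation}\label{e:grip}
\xi_m(K^-)\ \lesssim\ \xi_m(v)\ \lesssim\ \xi_m(K^+).
\end{equation}
In the gadget there is a point $x$ on the ray with $x\pm e_m$ on the jaw of
$K^\pm$. On the corresponding links of $Q$, take the points at the same
distances from the apexes, scaled by $s$. These two points differ by
$$s\Bigl(\pm f_m+\sum_i\bigl(\xi_i(K^\pm)-\xi_i(v)\bigr)f_i\Bigr)+O(s^2).$$
The squared length of this vector is
$$s^2\Bigl(1\pm2\bigl(\xi_m(K^\pm)-\xi_m(v)\bigr)+O(\varepsilon^2+s)\Bigr).$$
The two links start at different vertices and follow different edges of the
cube, so they are nonadjacent. The squared length is therefore at least
$(1-3\eta)^2s^2$, which proves (\ref{e:grip}).

Call $\gamma(K)=\xi_m(K^+)-\xi_m(K^-)$ the {\em opening\/} of $K$. By the proof
of Lemma~\ref{l:grip}(c), every clamp grips a jaw. So $\gamma(K)\gtrsim0$ for
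every $K$.

\paragraph{Step 2: Lengths.}
For a vertex $v$ put
$$A_i(v)=\xi_i(v)+\sum_{m\ne i}g_{im}\,x_m(v).$$
Let $uv$ be a link along an edge $hh'$ in direction $e_i$. The vector $f_i'$ at
$h'$ equals $-f_i$, so
$$|v-u|=|b_{h'}-b_h|-f_i\cdot(u-b_h)-f_i'\cdot(v-b_{h'})+O(s^2).$$
By (\ref{e:xi}), $f_i\cdot(u-b_h)/s$ equals $x_i(u)+A_i(u)+O(\varepsilon^2)$
plus a term that is the same for every $u$ in the hub. In $P_s$ the link has
length $1-s(x_i(u)+x_i(v))+O(s^2)$. Comparing the two lengths gives
\begin{equation}\label{e:length}
A_i(u)+A_i(v)\approx\kappa,
\end{equation}
where $\kappa$ is the same for all links along $hh'$.

\paragraph{Step 3: Summing Around the Cycle.}
Take an edge $hh'$ in direction $e_l$. For a clamp $K$ of type $(j,l)$ we have
$x(K^+)-x(K^-)=2e_j+2e_l$, so
$$\Gamma(K):=A_l(K^+)-A_l(K^-)=\gamma(K)+2g_{lj}.$$
Applying (\ref{e:length}) to the links (\ref{e:cycle}) gives
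\begin{equation}\label{e:step}
A_l(K^-_{\alpha+1})-A_l(K^-_\alpha)\ \approx\
\Gamma(K_\alpha)+\Gamma(K'_{\alpha+1}).
\end{equation}
Sum over $\alpha$. The left sides cancel, so $\sum\Gamma(K)\approx0$, where the
sum is over all $2\nu$ of the $l$-clamps at $h$ and $h'$. Since each
$\gamma(K)\gtrsim0$, it follows that
\begin{equation}\label{e:open}
\sum|\gamma(K)|\lesssim4\nu g,\qquad\quad \sum|\Gamma(K)|\lesssim8\nu g .
\end{equation}
By (\ref{e:step}), any two $l$-clamps $K,\bar K$ at $h$ then satisfy
\begin{equation}\label{e:level}
|A_l(K^-)-A_l(\bar K^-)|\lesssim8\nu g .
\end{equation}
By (\ref{e:length}) for the outer links, the same is true at $h'$.

\paragraph{Step 4: The Angles Stay Right.}
Fix a hub and indices $l\ne p$, and choose $j\ne l,p$. Take two clamps
$K,\bar K$ of type $(j,l)$ in one copy, as in Lemma~\ref{l:grip}(c). They grip
a common jaw, so (\ref{e:grip}) and (\ref{e:open}) give
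$$|\xi_l(K^-)-\xi_l(\bar K^-)|\lesssim4\nu g .$$
The points $x(K^-)$ and $x(\bar K^-)$ differ by at least $\Lambda$ in
coordinate $p$, by at most $4N$ in coordinate $j$, and not at all in the
others. The definition of $A_l$ and (\ref{e:level}) now yield
$$\Lambda|g_{lp}|\ \lesssim\ (12\nu+4N)\,g .$$
Apply this where $|g_{lp}|=g$. By (\ref{e:Lambda}), we obtain $g\approx0$.

\paragraph{Step 5: Nothing Moves.}
We now have $A_i\approx\xi_i$. By (\ref{e:open}) and (\ref{e:level}), for each
hub $h$ and each $l$ there is a number $w_l^h$ such that
$\xi_l(K^\pm)\approx w_l^h$ for all $l$-clamps $K$ at $h$. Call coordinate $l$
of a vertex $v$ at $h$ {\em held\/} if $\xi_l(v)\approx w_l^h$. There are two
ways to conclude that a coordinate is held.
\begin{enumerate}
\item[(i)] If an $m$-clamp grips a ray of $v$ used by the core, then coordinate
$m$ of $v$ is held. This is (\ref{e:grip}).
\item[(ii)] If coordinate $i$ is held at one end of a link in direction $e_i$,
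it is held at the other. Indeed the links between stems show that
$\kappa\approx w_i^h+w_i^{h'}$ in (\ref{e:length}).
\end{enumerate}
By (i) and Lemma~\ref{l:grip}(a), a socket with two links in the core has all
its coordinates held. Consider an elbow of a clamp of type $(j,l)$. Coordinate
$l$ is held by definition, and each coordinate $m\ne j,l$ by (i) and
Lemma~\ref{l:grip}(b). Its jaw is joined to a socket with two links in the
core, so coordinate $j$ is held by (ii). Finally, an end of an open core is a
socket with one link in the core, leading to a socket with two. Its coordinate
along that link is held by (ii), and the others by (i).

So $\xi(v)\approx w^h$ for every vertex $v$ at $h$. Since $\xi(b_h)=0$, we get
$w^h\approx0$. Hence $\varepsilon\approx0$, as the lemma claims.\hfill$\Box$

\subsection{Open and Closed Chains}
\begin{lemma}\label{l:lock}
There is an $\eta>0$ such that the following holds for all sufficiently small
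$\delta$, with $s=\delta/(1-3\eta)$. Every chain whose vertices are within
$\eta s$ of those of $P_s$ is $\delta$-thick. Throughout any motion of its
core, any two links of the core that follow different edges at one corner of
the cube stay within one degree of perpendicular.
\end{lemma}
\begin{pf}
Thickness follows from Lemma~\ref{l:thick}. The link lengths are within
$2\eta s$ of those of $P_s$, and initially $\varepsilon=O(\eta+s)$. Fix
$\varepsilon_0=\min\{1/(2d),\,1/(2C),\,1/100\}$. Take $\eta$ and $s$ so small
that $\varepsilon<\varepsilon_0$ initially, and that
$C(\eta+s)<\varepsilon_0/2$. As long as $\varepsilon\le\varepsilon_0$, the
$f_i$ stay uniformly independent, so $\varepsilon$ varies continuously. By
Lemma~\ref{l:gap} it never equals $\varepsilon_0$. So $g<1/100$ throughout the
motion, and the claim follows.
\end{pf}

The core of the open chain $P_s$ therefore cannot be straightened, which proves
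Theorem~\ref{t:open}. The closed chain $P_s$ always has three nearly
perpendicular links, so it never becomes planar. This proves
Theorem~\ref{t:closed}.

\section{Random Chains}
Let $P_s$ be the open chain, with $n_0$ links and with $s$ as in
Lemma~\ref{l:lock}. A {\em lock\/} is a chain whose vertices are within
$\eta s$ of those of a congruent copy of $P_s$. A $\delta$-thick chain that
contains a lock as a subchain is locked. We show that a thick Gaussian chain
has many places where a lock could be inserted, and deduce that it usually
contains one.

Let $\Pr$ be the law of the unconditioned Gaussian chain, and let $T_n$ be the
event that its first $n$ links form a $\delta$-thick chain.

\subsection{The Cost of Thickness}
\begin{lemma}\label{l:cost}
For every $\theta>0$ and all sufficiently small $\delta$, we have
$\Pr(T_n)\ge e^{-\theta n}$ for all large $n$.
\end{lemma}
\begin{pf}
Call a chain of $r$ links {\em forward\/} if the first coordinate of each
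interior vertex is greater than that of $v_0$ and less than that of $v_r$. Take
$r=2u+w$ with $w=\lceil u^{2/3}\rceil$, and consider only first coordinates.
The chain is forward if the first $u$ steps have all their partial sums in
$(0,w)$, the last $u$ steps taken in reverse order do too, and each of the $w$
middle steps exceeds $1$.

If $u$ steps have positive sum, some cyclic shift of them has all partial sums
positive. So the partial sums are all positive with probability at least
$1/(2u)$. One of them reaches $w$ with probability at most $e^{-w^2/(2u)}$.
Hence the chain is forward with probability $e^{-o(r)}$.

Fix $r$ so that this probability is at least $2e^{-\theta r/2}$. A Gaussian
chain almost surely does not intersect itself. So for small $\delta$, with
probability at least $e^{-\theta r/2}$, it is $\delta$-thick and forward with
all the defining inequalities holding by a margin $\delta$. Any concatenation
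of such chains is $\delta$-thick, and the lemma follows.
\end{pf}

\subsection{Room for a Lock}
Divide the chain into $J=\lfloor n/(n_0+2)\rfloor$ consecutive {\em blocks\/}
of $n_0+2$ links, and a remainder. A block with ends $a,b$ is {\em regular\/}
if $2\sqrt d\le|b-a|\le3\sqrt d$. Given $a$ and $b$, the block has the law
$\beta_{ab}$ of a Gaussian bridge.

For a regular block we define a second law $\pi_{ab}$. Perturb each vertex of
$P_s$ independently and uniformly in a ball of radius $\eta s$. Place the cube
with its center at $(a+b)/2$ and its main diagonal pointing from $a$ to $b$.
Apply a random rotation about the center and an independent random translation,
each uniform in a small neighborhood of the identity that does not depend on
$\delta$. Finally join $a$ and $b$ to the two ends of the resulting lock.

The two joining links leave the cube from opposite corners, in nearly diagonal
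directions. So by Lemmas~\ref{l:thick} and~\ref{l:lock}, the block obtained is
$\delta$-thick. Say that a block {\em collides\/} with a link outside it if one
of its own links is nonadjacent to that link and closer to it than $\delta$.

\begin{lemma}\label{l:compare}
There are constants $C_1=C_1(\delta)$ and $C_2\ge1$, the second independent of
$\delta$, such that for every regular block:
\begin{enumerate}
\item[(a)] $\pi_{ab}\le C_1\beta_{ab}$.
\item[(b)] For any set $Z$ of links outside the block, the probability of a
collision with $Z$ under $\pi_{ab}$ is at most $C_2$ times that under
$\beta_{ab}$.
\end{enumerate}
\end{lemma}
\begin{pf}
Under $\pi_{ab}$ all vertices lie within a bounded distance of $a$. On any such
bounded region, the density of $\beta_{ab}$ and the densities of its marginals
are bounded below. The perturbation gives $\pi_{ab}$ a density bounded in terms
of $\delta$, which proves (a).

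For (b), it suffices to treat one link of the block at a time. Because of the
random translation, the free end of the first link has a density bounded
independently of $\delta$. So we may compare it with the first link of the
bridge. The last link is similar.

Any other link belongs to the lock. Lengthen it at one end by an independent
uniform amount in $[0,1]$, which can only create collisions. The position,
direction and length of the resulting segment are randomized by the
translation, the rotation and the lengthening. So its two endpoints have a
joint density bounded independently of $\delta$, and we may compare it with the
second link of the bridge.
\end{pf}

Call a regular block {\em crowded from behind\/} if a sample from $\pi_{ab}$
collides with the earlier links of the chain with probability more than $1/4$.
Define {\em crowded from ahead\/} in the same way, using the later links. A
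regular block that is neither is {\em good}. Whether a block is good does not
depend on its interior vertices. Let $\mu=\Pr(\,\cdot\mid T_n)$.

\begin{lemma}\label{l:good}
There are $\rho,c_1>0$ such that, for small $\delta$ and large $n$, the
$\mu$-probability of having fewer than $2\rho J$ good blocks is at most
$e^{-c_1n}$.
\end{lemma}
\begin{pf}
Under $\Pr$, blocks are regular independently, with some probability $8\rho>0$.
So the probability of fewer than $4\rho J$ regular blocks is exponentially
small.

Reveal the blocks in order, showing the far end of each before its interior. By
Lemma~\ref{l:compare}(b), a block that is crowded from behind collides with an
earlier link with conditional probability at least $1/(4C_2)$. On $T_n$ no such
collision occurs. So the probability that $T_n$ holds and at least $\rho J$
blocks are crowded from behind is at most $(1-1/(4C_2))^{\rho J}$. Revealing
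the chain from its other end gives the same bound for blocks crowded from
ahead.

All three exponential rates are independent of $\delta$. Divide by $\Pr(T_n)$
and apply Lemma~\ref{l:cost} with a small enough $\theta$.
\end{pf}

\subsection{Counting Locks}
Say that a block is {\em filled\/} if its middle $n_0$ links form a lock. Under
$\mu$, condition on all vertices except those interior to one block, and
suppose that the block is good. Its conditional law is $\beta_{ab}$, restricted
to the positions that keep the chain thick and then normalized. A sample from
$\pi_{ab}$ is such a position with probability at least $1/2$. By
Lemma~\ref{l:compare}(a), the block is therefore filled with conditional
probability at least $\omega=1/(2C_1)$. Hence, for every block and every $r$,
\begin{multline*}
\omega\,\mu(\text{it is good and unfilled, and exactly $r$ others are filled})\\
\le\ \mu(\text{it is filled, and exactly $r$ others are filled}).
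\end{multline*}
Let $p_r$ be the $\mu$-probability that exactly $r$ blocks are filled. Summing
over the blocks and using Lemma~\ref{l:good}, we get, for $r\le 2\rho J$,
$$\omega\,(2\rho J-r)\,(p_r-e^{-c_1n})\ \le\ (r+1)\,p_{r+1}.$$
Put $r_0=\lfloor\omega\rho J/4\rfloor$. For $r<r_0$ the inequality gives
$p_{r+1}\ge4(p_r-e^{-c_1n})$. If $p_0\ge2e^{-c_1n}$, induction gives
$p_r\ge2^rp_0$ for $r\le r_0$, and so $p_0\le2^{-r_0}$. In either case $p_0$ is
exponentially small in $n$. This proves Theorem~\ref{t:random}.

\section{Smooth Ropes}
It remains to prove Theorem~\ref{t:rope}. Parametrize the two curves by
$\R/2\pi\Z$ with constant speed $\sqrt2$. A deformation is a family of such
pairs, continuous in the uniform norm. The set of times at which the pair is
congruent to the original one is closed. The following lemma shows that it is
also open, which proves the theorem.

\begin{lemma}
Let $a,b$ be closed curves of constant speed $\sqrt2$, at distance at least $2$
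from each other. If they are uniformly close enough to
$\sqrt2(\cos\theta,\sin\theta,0,0)$ and $\sqrt2(0,0,\cos\theta,\sin\theta)$,
then they are concentric circles in orthogonal planes.
\end{lemma}
\begin{pf}
Write $a=\sum a_ke^{ik\theta}$ and $b=\sum b_ke^{ik\theta}$, and extend the dot
product bilinearly to $\mathbb{C}^4$. Put $c=a_0-b_0$ and
$D_a=\sum_{|k|\ge2}(k^2-1)|a_k|^2$, and define $D_b$ likewise. Since
$\sum k^2|a_k|^2=2$, the mean of $|a-a_0|^2$ is $2-D_a$. So the nonnegative
function
$$F(\theta,\phi)=|a(\theta)-b(\phi)|^2-4$$
has mean $|c|^2-D_a-D_b$. It follows that $D_a+D_b\le|c|^2$, and that every
Fourier coefficient of $F$ has modulus at most $|c|^2$.

As $|a'|^2$ is constant, its coefficient of $e^{i\theta}$ vanishes:
$$\sum_kk(k-1)\,a_k\cdot a_{1-k}=0 .$$
The terms with $k=0,1$ are zero, and those with $k\ge3$ or $k\le-2$ total
$O(D_a)$ by Cauchy--Schwarz. Hence $a_2\cdot a_{-1}=O(|c|^2)$. The coefficient
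of $e^{i\theta}$ in $F$ is then
$$2c\cdot a_1+\sum_{k\ne0,1}a_k\cdot a_{1-k}\ =\ 2c\cdot a_1+O(|c|^2).$$
So $c\cdot a_1=O(|c|^2)$, and in the same way $c\cdot b_1=O(|c|^2)$. The real
and imaginary parts of $a_1$ and $b_1$ are close to a fixed orthogonal basis of
$\R^4$. Thus $|c|=O(|c|^2)$, and since $c$ is small, $c=0$.

Now $D_a=D_b=0$ and $F\equiv0$. Each curve is its center plus a first harmonic,
and has constant speed, so it is a circle of radius $\sqrt2$. The identity
$F\equiv0$ says that their planes are orthogonal.
\end{pf}

\begin{thebibliography}{DDLV09}
\bibitem[AB26]{AB26} J.~Ayala Hoffmann and F.~Bauermeister. Gordian diagrams
and energy on the Reidemeister graph. arXiv:2612.39631, 2026.

\bibitem[AH26]{AH26} J.~Ayala and J.~Hass. Gordian unlinks. {\em Rev. Mat.
Iberoam.}, 42:2193--2203, 2026.

\bibitem[BC02]{BC02} K.~Bezdek and R.~Connelly. Pushing disks apart: the
Kneser--Poulsen conjecture in the plane. {\em J. Reine Angew. Math.},
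553:221--236, 2002.

\bibitem[BDD$^+$01]{B01} T.~Biedl, E.~Demaine, M.~Demaine, S.~Lazard, A.~Lubiw,
J.~O'Rourke, M.~Overmars, S.~Robbins, I.~Streinu, G.~Toussaint, and
S.~Whitesides. Locked and unlocked polygonal chains in three dimensions.
{\em Discrete Comput. Geom.}, 26:269--281, 2001.

\bibitem[CDD$^+$10]{C10} R.~Connelly, E.~Demaine, M.~Demaine, S.~Fekete,
S.~Langerman, J.~Mitchell, A.~Rib\'o, and G.~Rote. Locked and unlocked chains
of planar shapes. {\em Discrete Comput. Geom.}, 44:439--462, 2010.

\bibitem[CDR02]{CDR02} R.~Connelly, E.~Demaine, and G.~Rote. Infinitesimally
locked self-touching linkages with applications to locked trees. In {\em
Physical Knots}, Contemp. Math. 304, pages 287--311. AMS, 2002.

\bibitem[CDR03]{CDR03} R.~Connelly, E.~Demaine, and G.~Rote. Straightening
polygonal arcs and convexifying polygonal cycles. {\em Discrete Comput. Geom.},
30:205--239, 2003.

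\bibitem[CH15]{CH15} A.~Coward and J.~Hass. Topological and physical link
theory are distinct. {\em Pacific J. Math.}, 276:387--400, 2015.

\bibitem[CJ98]{CJ98} J.~Cantarella and H.~Johnston. Nontrivial embeddings of
polygonal intervals and unknots in 3-space. {\em J. Knot Theory Ramifications},
7:1027--1039, 1998.

\bibitem[CO01]{CO01} R.~Cocan and J.~O'Rourke. Polygonal chains cannot lock in
4D. {\em Comput. Geom.}, 20:105--129, 2001. arXiv:cs/9908005.

\bibitem[DDLV09]{DDLV09} E.~Demaine, M.~Demaine, S.~Langerman, and J.~Vervier.
Locked thick chains. In {\em Abstracts 25th European Workshop Comput. Geom.},
pages 65--68, 2009.

\bibitem[DPS94]{DPS94} Y.~Diao, N.~Pippenger, and D.~W. Sumners. On random
knots. {\em J. Knot Theory Ramifications}, 3:419--429, 1994.

\bibitem[Har80]{H80} R.~Hardt. Semi-algebraic local-triviality in
semi-algebraic mappings. {\em Amer. J. Math.}, 102:291--302, 1980.

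\bibitem[Kes63]{K63} H.~Kesten. On the number of self-avoiding walks. {\em J.
Math. Phys.}, 4:960--969, 1963.

\bibitem[SW88]{SW88} D.~W. Sumners and S.~G. Whittington. Knots in
self-avoiding walks. {\em J. Phys. A}, 21:1689--1694, 1988.
\end{thebibliography}
\end{document}
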